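\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\PP}{{\bf P}^k}
\newcommand{\CC}{{\bf C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\pf}[1]{\medskip\noindent\underline{Proof of #1}:\par\nobreak\smallskip}
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\begin{document}

\title{Renormalization at a Lebesgue point and a short proof
of the characterization of Latt\`es maps by their Green measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

A holomorphic endomorphism $f$ of $\PP$ of algebraic degree $d\ge2$ has a
Green function $G$, defined on $\CC^{k+1}\setminus\{0\}$ as the escape rate
of a homogeneous lift of $f$. This function is a potential for the Green
current $T$, and $\mu=T^k$ is the Green measure of $f$ (Hubbard--Papadopol
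\cite{HP}, Fornaess--Sibony \cite{FS}). Fornaess and Sibony asked in
\cite{FS2} for which maps $\mu$ is absolutely continuous.

For $k=1$ the answer is contained in the work of Zdunik \cite{Z}, and Mayer
\cite{M} obtained it by renormalization. In arbitrary dimension it is the
following theorem of Berteloot and Dupont \cite{BD}, of which we give a short
proof.

\begin{theo}\label{TH}
The following properties are equivalent.
\begin{itemize}
\item[1)] $\mu$ is not singular with respect to Lebesgue measure.
\item[2)] $\mu$ is absolutely continuous with respect to Lebesgue measure.
\item[3)] $f$ is a Latt\`es map. That is, there are a complex crystallographic
group $\Gamma$, a ramified covering $\sigma$ whose fibres are the orbits of
$\Gamma$, and an affine map $D$ with linear part $\sqrt d\,U$, $U$ unitary,
such that the following diagram commutes:
\[
\begin{CD}
\CC^k @>D>> \CC^k\\
@V{\sigma}VV @VV{\sigma}V\\
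\PP @>f>> \PP
\end{CD}
\]
\end{itemize}
\end{theo}

The proof in \cite{BD} first linearizes the iterates along typical orbits. It
then bounds the distortion of their differentials and deduces that $T$ is
smooth and strictly positive on some open set. This requires the natural
extension, the mixing property, and both the Briend--Duval bound on Lyapunov
exponents \cite{BrD} and the pluripotential estimate behind it. The conclusion
then comes from a theorem of Berteloot and Loeb \cite{BL}, proved again by Dinh
\cite{Di}, which constructs $\sigma$ and $\Gamma$ starting from a repelling
periodic point.

We use none of these results, and no ergodic theory. The only dynamical input
is the functional equation of $G$. The point is to renormalize the potential
of $T$ first. Rescaled potentials converge in $L^1_{loc}$ by Lebesgue's
differentiation theorem, and this alone forces the rescaled iterates to form a
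normal family on the whole of $\CC^k$.

To state this, identify $\CC^k$ with the chart $\{[1:z]\}$ of $\PP$, and let
$\pi:\CC^{k+1}\setminus\{0\}\to\PP$ be the projection. Let
$m:=(dd^c\|z\|^2)^k$ be Lebesgue measure on $\CC^k$ and $\varphi$ the density
of the absolutely continuous part of $\mu$ with respect to $m$. The following
statement is proved in Section 3. It holds for every $f$.

\begin{theo}\label{THR}
For $m$-almost every $x\in\CC^k$ there are a nonnegative Hermitian form $q$
on $\CC^k$ and a holomorphic map $\Psi:\CC^k\to\CC^{k+1}\setminus\{0\}$ such
that:
\begin{itemize}
\item[1)] a subsequence of $z\mapsto f^n(x+d^{-n/2}z)$ converges to
$\pi\circ\Psi$, locally uniformly on $\CC^k$;
\item[2)] $G\circ\Psi=q$;
\item[3)] $(dd^cq)^k=\varphi(x)\,m$.
\end{itemize}
\end{theo}

If $\varphi(x)>0$, a linear change of variable turns $q$ into $\|z\|^2$.
Section 4 shows that the resulting equation carries the whole Latt\`es
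structure. The reason is that its solutions form a compact family, stable
under isometries and under $f$.

\begin{theo}\label{THF}
Suppose that a holomorphic map $\Psi:\CC^k\to\CC^{k+1}\setminus\{0\}$ satisfies
$G\circ\Psi(z)=\|z\|^2$. Then $f$ is a Latt\`es map, with $\sigma=\pi\circ\Psi$.
\end{theo}

Several ideas are borrowed. Rescaling $T$ by $d^{-n/2}$ at a Lebesgue point is
the last step of \cite{BD}, where normality has been established beforehand.
Multiplying lifts by $e^{-g}$ in order to apply Montel's theorem is the
classical way to show that the iterates are normal off the support of $T$
\cite{HP,FS,U}. Obtaining $\Gamma$ from the local branches of
$\sigma^{-1}\circ\sigma$ goes back to \cite{BL} (see also \cite{Di}). The
implication $3)\Rightarrow2)$ of Theorem \ref{TH} is well known; see Dupont
\cite{Du}, where the Green function of a Latt\`es map is described by theta
functions. We include a proof for completeness. The linearization theorems of
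\cite{BD}, which also concern singular Green measures, are of independent
interest and are not recovered here.

\section{Preliminaries.}

We fix notation and list the classical facts on which the proof rests.

\medskip
$\bullet$ Let $F:\CC^{k+1}\to\CC^{k+1}$ be a homogeneous polynomial lift of
$f$. The function $G=\lim_n d^{-n}\log\|F^n\|$ is continuous and
plurisubharmonic (psh) on $\CC^{k+1}\setminus\{0\}$. For some constant $M$ and
all $t\in\CC^*$ it satisfies (see \cite{S})
\begin{equation}\label{green}
G(tw)=\log|t|+G(w),\qquad G\circ F=d\cdot G,\qquad
\big|G(w)-\log\|w\|\big|\le M.
\end{equation}
Thus $e^G$ extends to a continuous function on $\CC^{k+1}$ that vanishes only
at $0$. The current $T$ is defined by $\pi^*T=dd^cG$. Pull-backs of $T$ are
taken through its continuous potentials, so $(\pi\circ\Psi)^*T=dd^c(G\circ\Psi)$
and $f^*T=d\cdot T$.

\medskip
$\bullet$ For a continuous psh function $u$, the positive measure $(dd^cu)^k$
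depends only on $dd^cu$. It is homogeneous of degree $k$ in $u$, is compatible
with biholomorphic changes of variable, and gives no mass to proper analytic
subsets. If $u_n\to u$ locally uniformly, then $(dd^cu_n)^k\to(dd^cu)^k$
weakly (see \cite{BT} or \cite[Chap.~III]{De}).

\medskip
$\bullet$ We write $B(x,r)$ for Euclidean balls. Let $\nu$ be a complex Radon
measure on $\CC^k$ whose absolutely continuous part is $h\,m$. By Lebesgue's
differentiation theorem \cite[Chap.~7]{R}, for $m$-almost every $x$,
\begin{equation}\label{leb}
\big|\nu-h(x)\,m\big|\big(B(x,r)\big)=o(r^{2k})\qquad(r\to0).
\end{equation}

$\bullet$ We say that currents with measure coefficients converge \emph{in
mass} if their coefficients converge in total variation on every ball. We need
the following standard form of the $dd^c$-lemma, whose proof is recalled in
the appendix.

\begin{lem}\label{ddc}
Let $w_n\in L^1_{loc}(\CC^k)$ be real functions such that $dd^cw_n$ has measure
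coefficients and tends to $0$ in mass. Then there are entire functions $g_n$
such that $w_n-\re g_n\to0$ in $L^1_{loc}(\CC^k)$.
\end{lem}

$\bullet$ Let $\mathcal I$ be the group of maps $z\mapsto Uz+b$ of $\CC^k$ with
$U$ unitary. A \emph{complex crystallographic group} is a discrete cocompact
subgroup of $\mathcal I$. A holomorphic map $\sigma:\CC^k\to\PP$ is a
\emph{ramified covering} if every point of $\PP$ has a connected neighbourhood
$V$ such that $\sigma^{-1}(V)$ is nonempty and each of its components is mapped
onto $V$ properly and with finite fibres. Recall also that a holomorphic map
with discrete fibres between manifolds of the same dimension is open \cite{GR}.

\section{A renormalization procedure.}

The proof of Theorem \ref{THR} has two steps. We normalize the rescaled
potentials so that they converge in $L^1_{loc}$, and then read them as the
values of $G$ on suitable lifts of the rescaled iterates.

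\pf{Theorem \ref{THR}}

Put $u(z):=G(1,z)$, so that $T=dd^cu$ and $\mu=(dd^cu)^k$ on $\CC^k$. Since
$u$ is psh, the distributions $\partial^2u/\partial z_j\partial\bar z_l$ are
measures. Let $h_{jl}$ be the densities of their absolutely continuous parts.
Fix a point $x$ at which (\ref{leb}) holds for these $k^2$ measures and for
$\mu$. Almost every point has this property. Set
\[
\tau_n(z):=x+d^{-n/2}z,\qquad u_n:=d^n\,u\circ\tau_n,\qquad
q(z):=\sum_{j,l}h_{jl}(x)\,z_j\bar z_l .
\]
The measures $\partial^2u_n/\partial z_j\partial\bar z_l$ and $(dd^cu_n)^k$ are
obtained from the corresponding measures $\nu$ for $u$ by the same rescaling,
namely $E\mapsto d^{kn}\nu(\tau_n(E))$. This rescaling leaves $m$ unchanged.
Applying (\ref{leb}) with $r=Rd^{-n/2}$, for each fixed $R$, gives
\begin{equation}\label{blow}
dd^cu_n\to dd^cq\quad\text{and}\quad(dd^cu_n)^k\to\varphi(x)\,m
\qquad\text{in mass.}
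\end{equation}
In particular $q$ is a nonnegative Hermitian form. Lemma \ref{ddc}, applied to
$u_n-q$, provides entire functions $g_n$ such that
\[
v_n:=u_n-\re g_n\longrightarrow q\qquad\text{in }L^1_{loc}(\CC^k).
\]
The functions $v_n$ are psh. By the sub-mean value inequality on balls of
radius $1$, they are locally uniformly bounded from above.

Now lift $f^n\circ\tau_n$ to the entire map
\[
\Psi_n(z):=e^{-g_n(z)}\,F^n\big(1,\tau_n(z)\big).
\]
By (\ref{green}) we have $G\circ\Psi_n=v_n$, hence $\|\Psi_n\|\le e^{M+v_n}$.
So Montel's theorem applies. Along a subsequence, $\Psi_n$ converges locally
uniformly to an entire map $\Psi:\CC^k\to\CC^{k+1}$, and $v_n\to q$ almost
everywhere. Since $e^G$ is continuous on $\CC^{k+1}$,
\[
e^{v_n}=e^G\circ\Psi_n\longrightarrow e^G\circ\Psi\qquad\text{locally uniformly.}
\]
The continuous functions $e^G\circ\Psi$ and $e^q$ therefore agree almost
everywhere, and so everywhere. It follows that $\Psi$ has no zero and that
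$G\circ\Psi=q$, which proves 1) and 2).

It also follows that $v_n\to q$ \emph{locally uniformly} along the
subsequence. Hence $(dd^cu_n)^k=(dd^cv_n)^k$ tends weakly to $(dd^cq)^k$.
Comparing with (\ref{blow}) gives 3).\fin

\section{Flat maps.}

In this section we prove Theorem \ref{THF} and then Theorem \ref{TH}. It is
convenient to consider all solutions of $G\circ\Psi=\|z\|^2$ together.

\begin{defi}
A map $\sigma:\CC^k\to\PP$ is \emph{flat} if $\sigma=\pi\circ\Psi$, where
$\Psi:\CC^k\to\CC^{k+1}\setminus\{0\}$ is holomorphic and
$G\circ\Psi(z)=\|z\|^2$. In this case $\sigma^*T=dd^c\|z\|^2$.
\end{defi}

\begin{lem}\label{flat}
Flat maps have the following properties.
\begin{itemize}
\item[1)] If $\sigma$ is flat, so are $z\mapsto f\circ\sigma(z/\sqrt d)$ and
$\sigma\circ\gamma$ for every $\gamma\in\mathcal I$.
\item[2)] Every sequence of flat maps has a subsequence that converges locally
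uniformly to a flat map.
\item[3)] Flat maps are open.
\item[4)] If $\sigma_1,\sigma_2$ are flat and $\sigma_1(a_1)=\sigma_2(a_2)$,
there is $\gamma\in\mathcal I$ with $\gamma(a_1)=a_2$ and
$\sigma_1=\sigma_2\circ\gamma$.
\end{itemize}
\end{lem}

We first deduce Theorem \ref{THF} from this lemma.

\pf{Theorem \ref{THF}}

Let $\sigma$ be a flat map. The numbers below refer to Lemma \ref{flat}.

\smallskip
\emph{The map $\sigma$ is onto.} Its image is open by 3), so it suffices to
show that it is closed. Let $p=\lim_n\sigma(a_n)$. By 1) and 2), a subsequence
of $\sigma(\,\cdot+a_n)$ converges to a flat map $\tilde\sigma$ with
$\tilde\sigma(0)=p$. The image of $\tilde\sigma$ is a neighbourhood of $p$, so
it meets the image of $\sigma$. By 4) the two images are equal, and
$p\in\sigma(\CC^k)$.

\smallskip
\emph{The group.} Let $\Gamma:=\{\gamma\in\mathcal I:\sigma\circ\gamma=\sigma\}$.
By 4), its orbits are the fibres of $\sigma$. By Sard's theorem, $\sigma$ has a
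regular point $a$, so it is injective on some ball $B(a,2r)$. An element of
$\Gamma$ close to the identity sends $B(a,r)$ into $B(a,2r)$. It then fixes
$B(a,r)$ pointwise, so it is the identity. Thus $\Gamma$ is discrete. Next,
$\sigma$ induces a continuous open bijection $\CC^k/\Gamma\to\PP$, that is, a
homeomorphism. Thus $\Gamma$ is cocompact.

Being a discrete group of isometries, $\Gamma$ acts properly discontinuously.
So any $b\in\CC^k$ has a finite stabilizer $\Gamma_b$, and a small ball $B$
centred at $b$ is disjoint from $\gamma(B)$ for $\gamma\in\Gamma\setminus\Gamma_b$.
The components of $\sigma^{-1}(\sigma(B))$ are the balls $\gamma(B)$,
$\gamma\in\Gamma$. Each is mapped onto $\sigma(B)\simeq B/\Gamma_b$ properly
and with finite fibres. Hence $\sigma$ is a ramified covering.

\smallskip
\emph{The diagram.} The map $z\mapsto f\circ\sigma(z/\sqrt d)$ is flat by 1),
and its image meets $\sigma(\CC^k)=\PP$. By 4) it equals $\sigma\circ\gamma$
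for some $\gamma\in\mathcal I$. Therefore $f\circ\sigma=\sigma\circ D$ with
$D(z):=\gamma(\sqrt d\,z)$.\fin

\pf{Lemma \ref{flat}}

1) Let $\Psi$ be a lift of $\sigma$ with $G\circ\Psi=\|z\|^2$. We have
$\|\gamma(z)\|^2=\|z\|^2+\re\ell(z)$ for some holomorphic affine function
$\ell$. By (\ref{green}), the required lifts are $F\circ\Psi(z/\sqrt d)$ and
$e^{-\ell}\,\Psi\circ\gamma$.

\smallskip
2) By (\ref{green}) the lifts satisfy
$e^{\|z\|^2-M}\le\|\Psi(z)\|\le e^{\|z\|^2+M}$. We conclude by Montel's theorem
and the continuity of $G$.

\smallskip
3) It suffices to show that the fibres of a flat map $\pi\circ\Psi$ are
discrete. Otherwise some fibre, being analytic, contains a nonconstant
holomorphic disc $t\mapsto c(t)$. Then $\Psi(c(t))=\lambda(t)w$ for a fixed
vector $w$ and a holomorphic function $\lambda$ without zeros. So
$\|c\|^2=\log|\lambda|+G(w)$ is harmonic. This is impossible, because its
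Laplacian is $4\|c'\|^2$.

\smallskip
4) For $n\ge1$, the set $\sigma_1(B(a_1,1/n))\cap\sigma_2(B(a_2,1/n))$ is
nonempty, and it is open by 3). By Sard's theorem it contains a regular value
$p_n$ of $\sigma_2$. Write $p_n=\sigma_1(b_n)=\sigma_2(c_n)$ with
$b_n\in B(a_1,1/n)$ and $c_n\in B(a_2,1/n)$. Inverting $\sigma_2$ near $c_n$
gives a holomorphic map $\gamma_n$ on a ball around $b_n$, with
$\gamma_n(b_n)=c_n$ and $\sigma_2\circ\gamma_n=\sigma_1$. Then
\[
\gamma_n^*\,dd^c\|z\|^2=\gamma_n^*\sigma_2^*T=\sigma_1^*T=dd^c\|z\|^2,
\]
so the Jacobian matrix $A$ of $\gamma_n$ is everywhere unitary. The matrix
$A^{-1}={}^t\!\bar A$ is both holomorphic and antiholomorphic, hence constant.
Thus $\gamma_n$ extends to an element of $\mathcal I$, and
$\sigma_2\circ\gamma_n=\sigma_1$ on $\CC^k$ by analytic continuation. The
unitary group is compact, $b_n\to a_1$ and $c_n\to a_2$. So a subsequence of
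$(\gamma_n)$ converges in $\mathcal I$, and its limit is the required
$\gamma$.\fin

\pf{Theorem \ref{TH}}

$1)\Rightarrow3)$. The hyperplane at infinity is Lebesgue negligible, so
$\varphi>0$ on a subset of $\CC^k$ of positive $m$-measure. Choose $x$ in this
subset to which Theorem \ref{THR} applies. Since $(dd^cq)^k=\varphi(x)\,m\ne0$,
the form $q$ is positive definite, and $q(Lz)=\|z\|^2$ for some linear map $L$.
Theorem \ref{THF} applies to $\Psi\circ L$.

\smallskip
$3)\Rightarrow2)$. Consider the Radon measure $\nu:=(\sigma^*T)^k$ on $\CC^k$.
It is $\Gamma$-invariant and $\Gamma$ is cocompact, so
$C:=\sup_z\nu(B(z,1))$ is finite. From $D^*\sigma^*T=\sigma^*f^*T=d\cdot\sigma^*T$
we get $\nu(D(E))=d^k\nu(E)$ for Borel sets $E$. Hence, for all $z$ and $n$,
\[
\nu\big(B(z,d^{-n/2})\big)=d^{-kn}\,\nu\big(B(D^n(z),1)\big)\le C\,d^{-kn}.
\]
An $m$-negligible set can be covered by balls of this form with arbitrarily
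small total volume, so $\nu\ll m$. Near a regular point, $\sigma$ is a
biholomorphism carrying $\nu$ to $\mu$. Thus $\mu$ is absolutely continuous
near every regular value of $\sigma$. As $\sigma$ is a ramified covering, its
critical values form locally a countable union of proper analytic subsets, to
which $\mu$ gives no mass. So $\mu$ is absolutely continuous.

\smallskip
$2)\Rightarrow1)$ holds because $\mu\ne0$.\fin

\begin{rem}
If $T$ is smooth and strictly positive on a nonempty open set, then $\mu$ is
not singular. The argument above therefore also proves the theorem of
Berteloot and Loeb \cite{BL}.
\end{rem}

\bigskip
\noindent{\bf APPENDIX}

\pf{Lemma \ref{ddc}}

Let $\mathcal M$ be the space of real closed $(1,1)$-currents on $\CC^k$ with
measure coefficients. Let $\mathcal P$ be the space of real functions
$w\in L^1_{loc}(\CC^k)$ with $dd^cw\in\mathcal M$. They are Fr\'echet spaces
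for the respective seminorms
\[
|S|(B(0,R))\qquad\text{and}\qquad\|w\|_{L^1(B(0,R))}+|dd^cw|(B(0,R)),
\qquad R=1,2,\dots,
\]
where $|S|$ is the sum of the total variations of the coefficients of $S$.

The continuous map $dd^c:\mathcal P\to\mathcal M$ is onto. Indeed, the de Rham
and Dolbeault cohomologies of $\CC^k$ vanish in positive degree, so every
$S\in\mathcal M$ equals $dd^cw$ for some real distribution $w$. The Laplacian
of $w$ is a measure. Locally, $w$ is therefore the sum of a harmonic function
and the Newtonian (for $k=1$, logarithmic) potential of a compactly supported
measure. So $w\in L^1_{loc}$.

The kernel $\mathcal H$ of $dd^c$ consists of the real parts of entire
functions. By the open mapping theorem, $dd^c$ induces an isomorphism of
Fr\'echet spaces $\mathcal P/\mathcal H\to\mathcal M$. If $dd^cw_n\to0$ in
$\mathcal M$, the distance from $w_n$ to $\mathcal H$, for a
translation-invariant metric defining the topology of $\mathcal P$, thus tends
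to $0$. This is the assertion of the lemma.\fin

\end{document}
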